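\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{step}{Step}
\newcommand{\X}{\mathscr{X}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\MF}{\mathrm{MF}^{\mathrm{gr}}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\conv}{\mathrm{conv}}

\title{Non-faithful monodromy for Hilbert schemes of points and quiver varieties}
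\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental group of the stringy K\"ahler moduli space of a Nakajima quiver variety acts on its derived category by window shifts. We show that this action need not be faithful, even after every wall with trivial monodromy has been filled in. For the Hilbert scheme of $n$ points on the minimal resolution of any Kleinian singularity, with $n=9$ or $n\geq 12$, the kernel contains a free group of infinite rank. The same happens for some quiver variety of every connected non-Dynkin quiver without loops. The kernel comes from a commutation theorem for window shifts, valid for all quivers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Mirror symmetry predicts that the derived category of a Calabi--Yau variety carries an action of the fundamental group of its stringy K\"ahler moduli space. For symplectic resolutions, such actions are central to the program of Bezrukavnikov and Okounkov \cite{Ok}. Halpern-Leistner--Sam \cite{HLS} constructed them for quotients of quasi-symmetric representations and for their Hamiltonian reductions, and so for all Nakajima quiver varieties.

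A basic question is whether these actions are faithful. The answer is positive in several fundamental cases. For resolutions of Kleinian singularities, the braid group acts faithfully by Seidel--Thomas \cite{ST} in type $A$ and by Brav--Thomas \cite{BT} in all types. The affine braid group of type $A$ acts faithfully by Ishii--Ueda--Uehara \cite{IUU}. Donovan--Segal \cite{DS} proved faithfulness for mixed braid group actions on deformations of these surfaces in type $A$, and Hirano--Wemyss \cite{HW} proved it for the groups generated by flops of threefolds.

We answer the question negatively for quiver varieties. The counterexamples include the Hilbert schemes of points on the surfaces just mentioned.

\subsection{The window action}\label{sub:intro}
Let $Q$ be a connected quiver with vertex set $I$. Fix a dimension vector $v\in\Z_{>0}^I$ and a non-zero framing $w\in\Z_{\geq0}^I$, and let $X$ be the associated quiver variety for a generic stability condition. We order dimension vectors componentwise. A \emph{wall} is a hyperplane
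\[
\{z\in\C^I : z\cdot d=k\},\qquad 0<d\leq v,\quad k\in\Z .
\]
Let $\mathscr{U}\subset\C^I$ be the complement of the walls. The group $\pi_1(\mathscr{U}/\Z^I)$ acts on $D^b(X)$, see Theorem~\ref{thm:hls}.

Some walls are an artifact of the presentation of $X$ as a quotient, and a fair question has to discard them. Call a wall \emph{essential} if a meridian around it acts by a functor not isomorphic to the identity. Set
\[
\K:=\Big(\C^I\setminus\bigcup_{H\text{ essential}}H\Big)\Big/\Z^I .
\]
The action descends to a homomorphism
\begin{equation}\label{eq:action}
\varrho\colon\pi_1(\K)\to\mathrm{Aut}\,D^b(X)
\end{equation}
to the group of isomorphism classes of autoequivalences, and no further wall can be filled in.

\begin{thm}\emph{(Theorem~\ref{thm:main})}\label{intro:hilb}
Let $S$ be the minimal resolution of a Kleinian singularity of any type. Let $X=\mathrm{Hilb}^n(S)$, with $n=9$ or $n\geq12$. Then the kernel of \eqref{eq:action} contains a free group of infinite rank.
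\end{thm}

For $S=T^*\mathbb{P}^1$, the space $\K$ is only two-dimensional. The proof also gives the following.

\begin{thm}\emph{(Corollary~\ref{cor:wild})}\label{intro:wild}
Every connected non-Dynkin quiver without loops has a quiver variety, supported on a full subquiver, for which the kernel of \eqref{eq:action} contains a free group of infinite rank.
\end{thm}

We do not determine the whole kernel, and the remaining values of $n$ are left open. Our statements concern the action of \cite{HLS}. We do not compare it with the action defined by quantization in positive characteristic.

\subsection{Commuting window shifts}
For $b\in\Q^I$, put
\[
D_b:=\{d\in\Z^I : 0<d\leq v,\ b\cdot d\in\Z\}.
\]
Each $d\in D_b$ gives a wall $H_d=\{z:(z-b)\cdot d=0\}$ through $b$. Let $\Pi_b$ be the fundamental group of the intersection of $\mathscr{U}$ with a small ball around $b$.

\begin{thm}\emph{(Theorem~\ref{thm:comm})}\label{intro:comm}
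Let $d\neq d'$ be primitive vectors which are maximal in $D_b$. Then every meridian of $H_d$ in $\Pi_b$ and every meridian of $H_{d'}$ in $\Pi_b$ act by commuting functors.
\end{thm}

If a third wall contains $H_d\cap H_{d'}$, these meridians do not commute in $\Pi_b$. To prove Theorem~\ref{intro:hilb}, we find such a triple of walls and check that all three are essential.

\begin{example}
For $\mathrm{Hilb}^9(T^*\mathbb{P}^1)$ we have $v=(9,9)$. Take $b=(\frac15,\frac15)$. The three walls are
\[
8z_0+7z_1=3,\qquad 7z_0+8z_1=3,\qquad 2z_0+3z_1=1,
\]
and the local monodromies around the first two commute.
\end{example}

\subsection{Related work}
It is well known that twists along disjoint subvarieties commute. The proof of Theorem~\ref{intro:comm} separates sets of weights instead of supports. We rely on the description of window shifts by adjoint functors, due to \v{S}penko--Van den Bergh \cite{SV3}, and on the semiorthogonal decompositions of \cite{SV1,SV2}. We order the summands by a norm, as in Bu--P\u adurariu--Toda \cite{BPT}. The fact that a lattice point on a face of a window forces an integrality condition on each block is used by P\u adurariu--Toda \cite[Section~5]{PT2} for quasi-BPS categories of coprime weight. The new ingredient is Lemma~\ref{lem:key}: for maximal $d$, parabolic induction from a face creates no new weights of type $d$.

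\subsection{Notation}
We work over $\C$. Categories are pre-triangulated dg-categories, and cones of morphisms of functors are taken at the dg-level. In a semiorthogonal decomposition $\langle\bA,\mathbb{B}\rangle$ there are no morphisms from $\mathbb{B}$ to $\bA$.

\section{Preliminaries}

\subsection{Quiver varieties}
Keep $Q,v,w$ as in Subsection~\ref{sub:intro}. Set $G=\prod_i GL(v_i)$, with Lie algebra $\g$, and
\[
N=\bigoplus_{i\to j}\mathrm{Hom}(\C^{v_i},\C^{v_j})\oplus\bigoplus_i\mathrm{Hom}(\C^{w_i},\C^{v_i}).
\]
Let $\mathsf{m}\colon N\oplus N^\vee\to\g^\vee$ be the moment map, and put
\[
V=N\oplus N^\vee\oplus\g,\qquad \X=V/G,\qquad f(y,\xi)=\langle\mathsf{m}(y),\xi\rangle .
\]
We grade $V$ by giving $\g$ weight two.

Add to $Q$ a vertex $\infty$ with $w_i$ arrows to $i$. Points of $\mathsf{m}^{-1}(0)$ are then modules of dimension $\alpha=\infty+v$ over the preprojective algebra of the new quiver \cite{CB1}.

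Identify $\R^I$ with the space of real characters of $G$. A point is $\ell$-unstable if it has a limit under a cocharacter $\lambda$ with $\langle\lambda,\ell\rangle<0$. We say that $\ell$ is \emph{generic} if $\ell\cdot d\neq0$ for all $0<d\leq v$. In that case $X_\ell=\mathsf{m}^{-1}(0)^{\ell\text{-ss}}/G$ is smooth, symplectic and connected \cite{CB1}. It has a projective Poisson morphism $\pi\colon X_\ell\to X_0=\mathsf{m}^{-1}(0)/\!\!/G$.

\subsection{Weights and zonotopes}
The weight lattice of the diagonal torus has a basis $(\epsilon_a)$, in which each index $a$ lies over a vertex of $Q$. A set $S$ of indices has a dimension vector $\dim S\leq v$ and an indicator cocharacter $1_S$. We declare the basis orthonormal, and so identify weights with cocharacters. Let $W$ be the Weyl group. For a dominant weight $\chi$, let $\Gamma(\chi)$ be the irreducible representation of highest weight $\chi$.

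Consider the $W$-invariant zonotope
\[
Z=\sum_{\beta}[0,\beta],
\]
where $\beta$ runs over the weights of $N$ with multiplicity. Each $\beta$ has the form $\epsilon_a-\epsilon_{a'}$ or $\epsilon_a$, and these weights span. Hence the facets of $Z$ have normal vectors of the form $\pm1_S$.

For a polytope $K$, let $K_\mu$ be the face on which $\mu$ is minimal. Suppose $K=s+Z$ and $\psi=s+\sum c_\beta\beta$ with all $c_\beta\in[0,1]$. For any such expression of $\psi$, we have $\psi\in K_\mu$ if and only if
\begin{equation}\label{eq:face}
c_\beta=1\ \text{ when }\langle\mu,\beta\rangle<0,\qquad c_\beta=0\ \text{ when }\langle\mu,\beta\rangle>0 .
\end{equation}

\subsection{Windows}
For a set $\Omega$ of real weights, let $\MM(\Omega)\subset D^b(\X)$ be the thick subcategory generated by the bundles $\OO\otimes\Gamma(\chi)$, for $\chi\in\Omega$ dominant and integral. Let
\[
\bS(\Omega)=\MF(\MM(\Omega),f)\subset\MF(\X,f)
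\]
be the corresponding category of graded matrix factorizations \cite[Subsection~2.6]{PT1}. The operation $\MF(-,f)$ preserves inclusions, and
\begin{equation}\label{eq:mf}
\MM=\langle\bA,\mathbb{B}\rangle\quad\text{implies}\quad\MF(\MM,f)=\langle\MF(\bA,f),\MF(\mathbb{B},f)\rangle
\end{equation}
by \cite[Proposition~2.5]{PT1}. All generators and morphisms used below are equivariant for the grading, so \eqref{eq:mf} applies to them.

For $s\in\R^I$, write $\bS_s=\bS(s+Z)$. The polytope $s+Z$ is the window polytope of \cite{HLS} for $V$, centered at $s+\frac12\sum\beta$. Its boundary has no lattice points if $s$ lies on no wall.

\begin{thm}\emph{(\cite[Theorem~3.2, Sections~5 and 6]{HLS})}\label{thm:hls}
Let $s\in\R^I$ lie on no wall and let $\ell$ be generic. Restriction gives an equivalence
\[
\res_\ell\colon\bS_s\xrightarrow{\ \sim\ }\MF(\X^{\ell\text{-}\mathrm{ss}},f)\simeq D^b(X_\ell).
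\]
There is a representation of the fundamental groupoid of $\mathscr{U}/\Z^I$ in which $\Z^I$ acts by line bundles, and the path $s\to s+i\ell\to s'+i\ell\to s'$ acts by $\res_\ell^{-1}\circ\res_\ell\colon\bS_s\to\bS_{s'}$.
\end{thm}

The second equivalence is the Koszul equivalence \cite{Is,Hi}; see also \cite[Subsection~3.5]{PT2}. The semistable critical locus of $f$ is $\{(y,0)\}\cong X_\ell$, and the equivalence preserves supports in it.

\subsection{Parabolic induction}
Let $\lambda$ be an antidominant rational cocharacter. Write $P=G^{\lambda\geq0}$ and $L=G^\lambda$, and let $W_L$ be the Weyl group of $L$. For $\chi$ dominant, let $\Gamma_L(\chi)$ be the irreducible $L$-module of highest weight $\chi$. Define $E_\lambda(\chi)\in D^b(\X)$ as the pushforward of $\OO\otimes\Gamma_L(\chi)$ along $V^{\lambda\geq0}/P\to\X$. Then
\begin{equation}\label{eq:orth}
\mathrm{RHom}(\OO\otimes\Gamma,E_\lambda(\chi))=0\quad\text{if all $\lambda$-weights of $\Gamma$ exceed }\langle\lambda,\chi\rangle .
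\end{equation}
Indeed, this complex is the $P$-cohomology of $\Gamma^\vee\otimes\C[V^{\lambda\geq0}]\otimes\Gamma_L(\chi)$, a module with only negative $\lambda$-weights.

A \emph{$\lambda$-sum} is the sum of a sub-multiset of the $\lambda$-positive weights of $N\oplus N^\vee$. Let $\psi=s+\sum c_\beta\beta$ lie in $(s+Z)_\lambda$, and let $\sigma$ be a $\lambda$-sum. By \eqref{eq:face}, adding $\sigma$ switches some coefficients between $0$ and $1$. Therefore
\begin{equation}\label{eq:switch}
\begin{gathered}
\psi+\sigma=s+\sum c'_\beta\beta\ \text{ with }c'_\beta\in[0,1],\\
\text{and }c'_\beta=c_\beta\text{ whenever }\langle\lambda,\beta\rangle=0 .
\end{gathered}
\end{equation}

The next lemma is a form of the resolutions in \cite{SV1}.

\begin{lemma}\label{lem:res}
Assume that the stabilizer of $\chi$ in $W$ lies in $W_L$. There is a morphism $\OO\otimes\Gamma(\chi)\to E_\lambda(\chi)$ whose fiber is generated by bundles $\OO\otimes\Gamma(\chi')$ of the following kind. For some weight $\psi$ of $\Gamma_L(\chi)$ and some $\lambda$-sum $\sigma$,
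\[
\chi'\in\conv\big(W(\psi+\sigma)\big),\qquad\text{and }\chi'\neq\chi\text{ if }\sigma=0 .
\]
\end{lemma}

\begin{proof}
Use the Koszul resolution of $G\times^PV^{\lambda\geq0}\subset G/P\times V$. It filters $E_\lambda(\chi)$ by shifts of
\[
\OO\otimes R\Gamma\big(G/P,\ \textstyle\bigwedge^k(V/V^{\lambda\geq0})^\vee\otimes\Gamma_L(\chi)\big).
\]
The term $k=0$ is $\OO\otimes\Gamma(\chi)$, and it maps to $E_\lambda(\chi)$. By Borel--Weil--Bott, the highest weights for $k>0$ have the form
\[
\chi'=\omega(\psi+\sigma)+\big(\omega(\rho+\tau)-\rho\big),\qquad \omega\in W.
\]
Here $\rho$ is half the sum of the positive roots, $\tau$ is a sum of distinct $\lambda$-positive roots, and $(\sigma,\tau)\neq(0,0)$.

The $\lambda$-positive roots are negative roots, so $\rho+\tau$ is half a signed sum of all the positive roots. Thus $\omega(\rho+\tau)\leq\rho$ in the dominance order. Since $\chi'$ is dominant, it lies in $\conv(W(\psi+\sigma))$.

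Suppose $\sigma=0$ and $\chi'=\chi$. Then $\omega\psi=\chi$ and $\omega(\rho+\tau)=\rho$. The first equality gives $|\psi|=|\chi|$, so $\psi\in W_L\chi$, and hence $\omega\in W_L$. The second then gives $\langle\lambda,\tau\rangle=0$. So $\tau=0$, a contradiction.
\end{proof}

\section{The commutation theorem}

Fix $b\in\Q^I$ and write $\bZ=b+Z$. This section proves the following.

\begin{thm}\label{thm:comm}
Let $d\neq d'$ be primitive and maximal in $D_b$. Let $x$ and $y$ be the functors assigned to meridians in $\Pi_b$ of $H_d$ and $H_{d'}$ respectively. Then $xy\cong yx$.
\end{thm}

\subsection{Lattice points on faces}
The \emph{type} of a cocharacter is the dimension vector of the set of its non-zero coordinates. Let $\bZ^d$ be the union of the faces $\bZ_\mu$ over all $\mu$ of type $d$. This is a $W$-invariant union of faces. Consequently,
\begin{equation}\label{eq:ext}
\text{if }\psi\in\bZ\text{ and }\conv(W\psi)\text{ meets }\bZ^d,\text{ then }\psi\in\bZ^d .
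\end{equation}

\begin{lemma}\label{lem:int}
Let $\mu\neq0$, and suppose that $\bZ_\mu$ contains a lattice point. If $S$ is the set of indices on which $\mu$ takes one of its non-zero values, then $\dim S\in D_b$. In particular, the type of $\mu$ lies in $D_b$.
\end{lemma}

\begin{proof}
A weight of $N$ which is killed by $\mu$ is also killed by $1_S$. So \eqref{eq:face} gives $\langle1_S,\chi-b\rangle\in\Z$ for every $\chi\in\bZ_\mu$. Taking $\chi$ integral, we get $b\cdot\dim S\in\Z$.
\end{proof}

\begin{lemma}\label{lem:disj}
If $d\neq d'$ are maximal in $D_b$, then $\bZ^d\cap\bZ^{d'}$ has no lattice points.
\end{lemma}

\begin{proof}
Let $\mu,\mu'$ have types $d,d'$. A lattice point of $\bZ_\mu\cap\bZ_{\mu'}$ lies in $\bZ_{t\mu+\mu'}$ for all $t>0$. For $t\gg0$, the type of $t\mu+\mu'$ is at least $d$ and at least $d'$. It lies in $D_b$ by Lemma~\ref{lem:int}, which contradicts maximality.
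\end{proof}

\begin{lemma}\label{lem:key}
Let $\chi\in\bZ_\lambda$ and $\chi'$ be as in Lemma~\ref{lem:res}. Then $\chi'\in\bZ$. If $d$ is maximal in $D_b$ and $\chi\notin\bZ^d$, then $\chi'\notin\bZ^d$.
\end{lemma}

\begin{proof}
The face $\bZ_\lambda$ is $W_L$-invariant, so it contains $\psi$. By \eqref{eq:switch} we have $\psi+\sigma\in\bZ$, and hence $\chi'\in\bZ$.

Suppose $\chi'\in\bZ^d$. By \eqref{eq:ext}, $\psi+\sigma\in\bZ_\mu$ for some $\mu$ of type $d$. So the coefficients $c'_\beta$ in \eqref{eq:switch} satisfy \eqref{eq:face} for $\mu$. They agree with $c_\beta$ when $\langle\lambda,\beta\rangle=0$. It follows that the $c_\beta$ satisfy \eqref{eq:face} for $t\lambda+\mu$ with $t\gg0$, that is,
\[
\psi\in\bZ_{t\lambda+\mu}.
\]
The type of $t\lambda+\mu$ is at least $d$, and it lies in $D_b$ by Lemma~\ref{lem:int}. So it equals $d$, and $\psi\in\bZ^d$. As $\psi\in\conv(W\chi)$, \eqref{eq:ext} gives $\chi\in\bZ^d$.
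\end{proof}

\subsection{Semiorthogonal decompositions}\label{sub:sod}
In each chamber of the real arrangement $\{d^\perp: d\in D_b\}$, choose a generic rational vector $u$. Fix a sufficiently small rational $\varepsilon>0$. We call the finitely many points $s=b+\varepsilon u$ \emph{nearby}. All lattice points of $s+Z$ lie in $\bZ$.

Fix a nearby point $s$, and put $K=s+Z$. For a dominant lattice point $\chi\in\bZ\setminus K$, let $\bar\chi$ be the point of $K$ closest to $\chi$, and set
\[
\lambda=\lambda(\chi)=\bar\chi-\chi .
\]
Then $\bar\chi\in K_\lambda$, and $\lambda$ has the following properties.

First, the stabilizer of $\chi$ fixes $\lambda$, and $\lambda$ is antidominant. For the latter, compare $\bar\chi$ with its reflection in a simple root $\gamma$. This gives $\langle\bar\chi,\gamma\rangle\langle\chi-\bar\chi,\gamma\rangle\geq0$, and the two factors have non-negative sum.

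Second, $\chi\in\bZ_\lambda$. Indeed, the point $\bar\chi-\varepsilon u\in\bZ_\lambda$ is within $2\varepsilon|u|$ of $\chi$, while $\chi$ has positive distance from every face of $\bZ$ not containing it. Comparing the minima of $\lambda$ on $K$ and on $\bZ$, we obtain
\begin{equation}\label{eq:sign}
\varepsilon\langle\lambda,u\rangle=|\lambda|^2>0 .
\end{equation}

For $\Omega\subset\bZ$, let $\bA_s(\Omega)$ be the thick subcategory generated by the objects $E_{\lambda(\chi)}(\chi)$, for dominant lattice points $\chi\in\Omega\setminus K$.

\begin{prop}\label{prop:sod}
Let $\Omega=\bZ$, or let $\Omega=\bZ\setminus\bZ^d$ with $d$ maximal in $D_b$. Then
\[
\MM(\Omega)=\langle\bA_s(\Omega),\MM(\Omega\cap K)\rangle,\qquad \MM(\Omega\cup K)=\langle\bA_s(\Omega),\MM(K)\rangle .
\]
\end{prop}

\begin{proof}
Semiorthogonality follows from \eqref{eq:orth}. Let $\chi\in\Omega\setminus K$, and let $\chi'$ be as in Lemma~\ref{lem:res}. By Lemma~\ref{lem:key}, $\chi'\in\Omega$. Thus $\bA_s(\Omega)\subset\MM(\Omega)$.

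Generation follows by induction, once we know that the pair $(\mathrm{dist}(\chi',K),|\chi'|)$ is lexicographically smaller than $(\mathrm{dist}(\chi,K),|\chi|)$. The distance to $K$ is convex and $W$-invariant. If $\sigma=0$, then $\chi'$ is a dominant point of $\conv(W\chi)$ other than $\chi$, and the claim holds.

Let $\sigma\neq0$. We have $\psi+\lambda\in\conv(W_L\bar\chi)\subset K_\lambda$. By \eqref{eq:switch}, the point $\psi+\lambda+\sigma$ lies in $K$. It does not lie in $K_\lambda$, so it is not the point of $K$ closest to $\psi+\sigma$. Hence
\[
\mathrm{dist}(\chi',K)\leq\mathrm{dist}(\psi+\sigma,K)<|\lambda|=\mathrm{dist}(\chi,K).\qedhere
\]
\end{proof}

For $d$ maximal in $D_b$, put
\[
\bS^d=\bS(\bZ\setminus\bZ^d),\qquad \bS^d_s=\bS\big((s+Z)\setminus\bZ^d\big).
\]

\begin{cor}\label{cor:adj}
The inclusion $\bS_s\subset\bS_b$ has a right adjoint $R_s$ and a left adjoint $L_s$. Both send $\bS^d$ into $\bS_s^d$. For nearby points $s$ and $s'=b+\varepsilon u'$, the functor $R_{s'}\colon\bS_s\to\bS_{s'}$ is the equivalence $\res_{-u'}^{-1}\circ\res_{-u'}$, and it restricts to an equivalence $\bS^d_s\simeq\bS^d_{s'}$.
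\end{cor}

\begin{proof}
The statements about $R_s$ follow from Proposition~\ref{prop:sod} and \eqref{eq:mf}.

For $L_s$, note that $-\bZ=b^*+Z$, where $b^*=-b-\sum\beta$. We have $D_{b^*}=D_b$ and $(-\bZ)^d=-\bZ^d$. Apply Proposition~\ref{prop:sod} at $b^*$, take derived duals, and use \eqref{eq:mf} again.

By \eqref{eq:sign}, the generators of $\bA_{s'}(\bZ)$ are supported on the $(-u')$-unstable locus. So the counit $R_{s'}F\to F$ becomes an isomorphism under $\res_{-u'}$, which identifies the functor $R_{s'}|_{\bS_s}$. The inverse of this equivalence is its left adjoint $L_s|_{\bS_{s'}}$, and the last claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comm}}
Let $s,s'$ be nearby points in adjacent chambers. By Theorem~\ref{thm:hls} and Corollary~\ref{cor:adj}, the functor $R_{s'}\colon\bS_s\to\bS_{s'}$ is assigned to a half-turn around the wall between them. The functor $R_s\colon\bS_{s'}\to\bS_s$ is assigned to the complementary half-turn, since $u$ and $u'$ lie on opposite sides. So $R_sR_{s'}$ is the monodromy along a meridian. Such half-turns generate the local fundamental groupoid at $b$ \cite{Sa}.

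\begin{step}\label{st:1}
If the wall between $s$ and $s'$ is $H_d$, then every lattice point of $(s+Z)\setminus(s'+Z)$ lies in $\bZ^d$.
\end{step}

Such a point $\chi$ violates a facet inequality of $s'+Z$, with normal $\mu=\pm1_S$. Since $\varepsilon$ is small, we have $\chi\in\bZ_\mu$ and $\langle\mu,u\rangle\leq0<\langle\mu,u'\rangle$. By Lemma~\ref{lem:int}, $\dim S\in D_b$, and the corresponding wall separates $s$ from $s'$. So $\dim S$ is a positive multiple of the primitive vector $d$. By maximality, $\dim S=d$.

\begin{step}\label{st:2}
After possibly replacing $x$ by its inverse, there is a morphism $x\to\id$ whose cone $C_x$ vanishes on $\bS^d_s$ and takes values in $\bS^{d'}_s$. Here $s$ is the base point.
\end{step}

By Corollary~\ref{cor:adj}, this property is preserved under conjugation by half-turns and their inverses. So we may assume that $x=R_sR_{s'}$, with $s,s'$ as in Step~\ref{st:1}. Take the composition of counits
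\[
R_sR_{s'}F\to R_{s'}F\to F .
\]
By Step~\ref{st:1}, $\bS^d_s\subset\bS_{s'}$. So both arrows are isomorphisms for $F\in\bS^d_s$.

Now put $\Omega=\bZ\setminus\bZ^{d'}$. By Step~\ref{st:1} and Lemma~\ref{lem:disj}, the lattice points of $s+Z$ lie in $\Omega\cup(s'+Z)$. The second decomposition in Proposition~\ref{prop:sod} shows that, for every $F\in\bS_s$, the cone of $R_{s'}F\to F$ lies in
\[
\MF(\bA_{s'}(\Omega),f)\subset\bS^{d'}.
\]
The same holds for the other counit, with $s$ and $s'$ exchanged. Hence $C_x(F)\in\bS^{d'}\cap\bS_s$, and so $C_x(F)\cong R_sC_x(F)\in\bS^{d'}_s$.

\begin{step}
We have $xy\cong yx$.
\end{step}

Apply Step~\ref{st:2} to both $x$ and $y$. It gives $C_xC_y=0=C_yC_x$. The total cofiber of the commutative square
\[
\begin{array}{ccc} xy&\to&y\\ \downarrow&&\downarrow\\ x&\to&\id\end{array}
\]
is $C_xC_y=0$. So $xy$ is the homotopy fiber product of $x$ and $y$ over $\id$. By symmetry, so is $yx$. \qed

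\section{Hilbert schemes of points}

In this section, $Q$ is obtained from an extended Dynkin quiver $Q_0$ with at least two vertices by adding some arrows, possibly none. Let $0$ be the extending vertex, and let $\alpha_i$ be the simple roots. Let $\delta$ be the minimal imaginary root of $Q_0$, so that $\varphi=\delta-\alpha_0$ is the highest root of the finite root system. We take
\[
v=n\delta,\qquad w_0=1,\qquad w_i=0\ \text{ for }i\neq0 .
\]
Suppose $Q=Q_0$, and let $S\to S_0$ be the minimal resolution of the corresponding Kleinian singularity. For $\ell$ in a suitable chamber, the map $\pi$ is then $\mathrm{Hilb}^n(S)\to\mathrm{Sym}^n(S_0)$, see \cite{Ku}.

\begin{thm}\label{thm:main}
If $n=9$ or $n\geq12$, the kernel of \eqref{eq:action} contains a free group of infinite rank.
\end{thm}

\subsection{Stable modules on a wall}
Let $(-,-)$ be the symmetrized Euler form of the framed quiver of $Q_0$, and put $p(\gamma)=1-\frac12(\gamma,\gamma)$. We extend $\theta\in\Q^I$ to the vertex $\infty$ by requiring $\theta\cdot\alpha=0$. We need two results of Bellamy--Schedler \cite{BS}, which build on \cite{CB1}.

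\begin{itemize}
\item[(a)] A $\theta$-stable preprojective module of dimension $\gamma$ exists if and only if $\gamma$ is a positive root with $\theta\cdot\gamma=0$, and $p(\gamma)>\sum p(\gamma_i)$ for every decomposition of $\gamma$ into two or more positive roots with $\theta\cdot\gamma_i=0$.
\item[(b)] For any quiver, the symplectic leaves of $X_0$ are its finitely many strata by representation type.
\end{itemize}

\begin{lemma}\label{lem:stable}
Let $e=m\delta\pm\varphi$ with $1\leq m\leq n-1$, and let $\theta$ be general in $e^\perp$. There are $\theta$-stable preprojective modules $y_1,y_2$ of dimensions $e$ and $\alpha-e$, and a non-split extension of $y_2$ by $y_1$.
\end{lemma}

\begin{proof}
We may assume $Q=Q_0$, since the other arrows can act by zero. The vector $e$ is a real root. The vector $\alpha-e$ is conjugate under the finite Weyl group to $\infty+(n-m-1)\delta+\alpha_0$. The reflection at $0$ sends the latter to $\infty+(n-m-1)\delta$. Every vector $\infty+t\delta$ with $t\geq0$ is a root: it is simple for $t=0$, a reflection of $\delta$ for $t=1$, and in the fundamental region for $t\geq2$. So $\alpha-e$ is a positive root.

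Put $r=-(e,\alpha-e)=m+2$. As $\theta$ is general, the positive roots below $\alpha$ which are killed by $\theta$ are $e$ and vectors of the form $\alpha-je$. For $j\geq1$,
\[
p(\alpha-e-je)=p(\alpha-e)-jr-j^2<p(\alpha-e).
\]
Since $p(e)=0$, statement (a) provides $y_1$ and $y_2$. There are no non-zero maps between them, so $\dim\mathrm{Ext}^1(y_2,y_1)=r>0$ by \cite[Lemma~1]{CB2}.
\end{proof}

\subsection{Essential walls}

\begin{prop}\label{prop:ess}
For $e$ as in Lemma~\ref{lem:stable} and $k\in\Z$, the wall $H=\{z\cdot e=k\}$ is essential.
\end{prop}

\begin{proof}
Choose a rational point $a\in H$ on no other wall. Since $e$ is primitive, $D_a$ consists of multiples of $e$. Apply Subsection~\ref{sub:sod} at $a$, with nearby points $s_\pm=a\pm\varepsilon u$, where $u\cdot e>0$. The meridian acts on $\bS_{s_+}$ by $x=R_{s_+}R_{s_-}$. Assume that $x\cong\id$.

\setcounter{step}{0}
\begin{step}\label{st:inc}
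We have $\bS_{s_+}\subset\bS_{s_-}$.
\end{step}

Identify $\bS_{s_+}$ with $D^b(X)$, where $X=X_\ell$ and $\ell$ lies in the Hilbert scheme chamber of $Q_0$. The cone of the counit $xF\to F$ is supported on the union of the sets $G\cdot V^{\lambda\geq0}$, for the cocharacters $\lambda=\lambda(\chi)$ of Subsection~\ref{sub:sod}. By Lemma~\ref{lem:int}, its support is contained in $\pi^{-1}(Y)$. Here $Y\subset X_0$ is the closed set of semisimple modules having a summand whose dimension is a positive multiple of $e$.

The variety $\pi(X)$ is irreducible and is not contained in $Y$. Indeed, a general point of the Hilbert scheme, extended by zero to $Q$, has only composition factors of dimensions $\infty$ and $\delta$. By (b), both $Y$ and the Poisson subvariety $\pi(X)$ are unions of leaves. Leaves have even dimension, so $Y\cap\pi(X)$ has codimension at least two in $\pi(X)$. As $\mathrm{Spec}\,\OO(X)$ is finite over $\pi(X)$, a regular function on $X$ with no zeros outside $\pi^{-1}(Y)$ is a unit.

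For a line bundle $\mathcal{L}$ on $X$, the counit $\mathcal{L}\cong x\mathcal{L}\to\mathcal{L}$ is such a function. Line bundles generate $D^b(X)$, so the counit is an isomorphism on every object $F$. It factors through $R_{s_-}F$. Thus $F$ is a summand of an object of $\bS_{s_-}$, as required.

\begin{step}
The inclusion in Step~\ref{st:inc} is impossible.
\end{step}

Take $\theta,y_1,y_2$ from Lemma~\ref{lem:stable}, and set $y=(y_1\oplus y_2,0)\in V$. Let $\lambda=1_S$ be the cocharacter scaling $y_1$. Its values on $a+Z$ fill an interval $[c,c+\eta]$, where $c\in\Z$ and
\[
\eta=\sum_\beta|\langle\lambda,\beta\rangle|=\dim V^{\lambda>0}-\dim\g^{\lambda>0}.
\]

The map $\g^{\lambda>0}\to V^{\lambda>0}$, $\xi\mapsto\xi\cdot y$, is injective because $\mathrm{Hom}(y_2,y_1)=0$. Choose a complement $A$ to its image which contains a vector $z_0$ representing the extension in Lemma~\ref{lem:stable}. Then $\dim A=\eta$, and $\lambda$ acts on $A$ with weight one. Embed $A$ in $V$ by $z\mapsto y+z$. The function $f$ vanishes on $A$, because it is invariant and $\lambda$ contracts $A$ to $y$. Points of $A\setminus0$ are non-split extensions of $\theta$-stable representations. So they are $\ell'$-stable for a generic $\ell'$ near $\theta$ with $\ell'\cdot e>0$.

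After forgetting the grading, a factorization restricts to a $\lambda$-equivariant two-periodic complex on $A$. Consider the line bundle $\OO_A\otimes\C_j$, where $\C_j$ has weight $j$. Its sections have weights at most $j$, and its local cohomology at $0$ has weights at least $j+\eta$. Hence, in weight $c+\eta$:
\begin{itemize}
\item global cohomology vanishes on $\bS_{s_-}$, where $j<c+\eta$;
\item local cohomology vanishes on $\bS_{s_+}$, where $j>c$.
\end{itemize}
By Step~\ref{st:inc}, we get $R\Gamma(A\setminus0,F)_{c+\eta}=0$ for all $F\in\bS_{s_+}$. By Theorem~\ref{thm:hls}, the same vanishing holds for all $F\in\MF(\X^{\ell'\text{-ss}},f)$.

Apply this to the twists of the Koszul factorization $\mathcal{K}$ of $f=\langle\mathsf{m},\xi\rangle$ by characters of $G$. Since $e$ is primitive, these characters realize every $\lambda$-weight. So all twists of $\mathcal{K}|_{\mathbb{P}(A)}$ have zero hypercohomology, and $\mathcal{K}|_{\mathbb{P}(A)}$ is acyclic. An acyclic two-periodic complex of vector bundles on a smooth variety is locally split, so its fibers are acyclic. But $\mathsf{m}$ and $\xi$ both vanish at $y+z_0$, so the differential of $\mathcal{K}$ is zero there. This is a contradiction.
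\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose integers $k\geq2$ and $j\geq1$ such that
\begin{equation}\label{eq:n}
j(2k+1)+k+2\leq n<(j+1)(2k+1).
\end{equation}
For $j=1$, this reads $3k+3\leq n\leq4k+1$, which covers $n=9,12,13$ and all $n\geq15$. For $n=14$, take $j=k=2$.

Put $m=j(2k+1)+k$, and consider the real roots
\[
d=(m+1)\delta-\varphi,\qquad d'=m\delta+\varphi,\qquad d''=k\delta+\varphi .
\]
They are primitive and pairwise independent, and they lie in a plane. By \eqref{eq:n} we have $m+1\leq n-1$. So all three are at most $v$, and Proposition~\ref{prop:ess} applies to them.

Let $h$ be the height of $\varphi$, and let $q=(2k+1)h$. Define $b\in\Q^I$ by
\[
b_0=h/q,\qquad b_i=1/q\ \text{ for }i\neq0 .
\]
Then $b\cdot\varphi=1/(2k+1)$ and $b\cdot\delta=2/(2k+1)$. Therefore
\[
b\cdot d=b\cdot d'=2j+1,\qquad b\cdot d''=1,\qquad b\cdot v=\frac{2n}{2k+1}<2j+2 .
\]
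Thus $d,d',d''\in D_b$. All coordinates of $b$ are positive, so $d$ and $d'$ are maximal in $D_b$.

Let $\mathcal{N},\mathcal{N}'\subset\Pi_b$ be the normal subgroups generated by the meridians of $H_d$ and of $H_{d'}$. By Theorem~\ref{thm:comm}, the subgroup $[\mathcal{N},\mathcal{N}']$ acts trivially.

Let $\widetilde{\K}\subset\C^I$ be the complement of the essential walls. It is a covering of $\K$, so $\pi_1(\widetilde{\K})$ is a subgroup of $\pi_1(\K)$. The walls $H_d,H_{d'},H_{d''}$ are essential and belong to one pencil. Hence
\[
z\mapsto\big[(z-b)\cdot d:(z-b)\cdot d'\big]
\]
maps $\widetilde{\K}$ to $\mathbb{P}^1$ minus three points. We obtain homomorphisms
\[
\Pi_b\to\pi_1(\widetilde{\K})\to F_2=\langle\gamma,\gamma'\rangle,
\]
where $\gamma,\gamma'$ are loops around the images of $H_d,H_{d'}$. The composition is surjective, because filling in the other walls through $b$ is surjective on fundamental groups. It maps $\mathcal{N}$ and $\mathcal{N}'$ onto the normal closures of $\gamma$ and $\gamma'$, so it maps $[\mathcal{N},\mathcal{N}']$ onto $[F_2,F_2]$.

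Thus a subgroup of $\ker\varrho$ surjects onto $[F_2,F_2]$, which is free of infinite rank. Such a surjection splits, and the theorem follows. \qed

\begin{cor}\label{cor:wild}
Theorem~\ref{intro:wild} holds.
\end{cor}

\begin{proof}
A connected graph without loops which is not Dynkin contains an extended Dynkin subgraph with at least two vertices. Apply Theorem~\ref{thm:main} to the full subquiver on those vertices.
\end{proof}

\end{document}
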